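\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Uniqueness and orbital stability of normalized solitary waves for coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
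\noindent{\bf Abstract.} We study the system
\[
i\partial_tu_j+\partial_{xx}u_j+\Big(\sum_{k=1}^n a_{jk}|u_k|^p\Big)|u_j|^{p-2}u_j=0,\qquad j=1,\dots,n,
\]
where $2\le p<3$ and $(a_{jk})$ is any symmetric, nonnegative, irreducible matrix. For positive coefficients, the energy minimizers with independently prescribed masses were known to form a stable set. We prove that this set is a single orbit of the translations and phase rotations. In fact, each vector of positive masses is carried by exactly one positive solitary-wave profile up to translation. This profile is a nondegenerate constrained minimizer and is a $C^1$ function of the masses. Hence every positive solitary wave is orbitally stable, and its perturbations grow by at most a constant factor. The range of the uniqueness theorem is sharp: for every other mass-subcritical pair of exponent and space dimension, there are positive coefficients and masses with two inequivalent minimizers.
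\par
\end{footnotesize}

\section{Introduction}

\noindent Coupled nonlinear Schr\"odinger (CNLS) equations govern the envelopes of several waves that share one nonlinear medium, such as the channels of an optical fiber or the species of a Bose--Einstein condensate. This paper concerns the system of $n\ge2$ equations
\begin{equation}\label{CNLS}
iu_{j,t}+u_{j,xx}+F_j(\uu)=0,\qquad
F_j(\uu)=\Big(\sum_{k=1}^n a_{jk}|u_k|^p\Big)|u_j|^{p-2}u_j,
\end{equation}
for complex-valued functions $u_1,\dots,u_n$ of $(x,t)\in\R^2$. Except in Section~\ref{SecNon}, we assume that
\begin{equation}\label{hyp}
2\le p<3,\qquad a_{jk}=a_{kj}\ge0,\qquad (a_{jk})\text{ is irreducible}.
\end{equation}
Irreducibility means that for each nonempty proper subset $J$ of $\{1,\dots,n\}$ there are $j\in J$ and $k\notin J$ with $a_{jk}>0$. It says only that \eqref{CNLS} does not split into two independent systems.

\medskip

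\noindent Solitary waves are the solutions
\begin{equation}\label{SO}
u_j(x,t)=e^{i(\omega_j-\sigma^2)t+i\sigma x+i\beta_j}\phi_j(x-2\sigma t),\qquad \omega_j,\sigma,\beta_j\in\R,
\end{equation}
whose profile $\Phi=(\phi_1,\dots,\phi_n)$ belongs to $Y=H^1(\R;\mathbb C)^n$. The profile satisfies
\begin{equation}\label{ODE}
-\phi_j''+\omega_j\phi_j=F_j(\Phi),\qquad j=1,\dots,n.
\end{equation}
We call $\Phi\in Y$ a \emph{positive profile} if every $\phi_j$ is positive and \eqref{ODE} holds for some real $\omega_1,\dots,\omega_n$.

For each $\Psi\in Y$, system \eqref{CNLS} has a unique solution $\uu\in C(\R;Y)$ with $\uu(0)=\Psi$; see \cite{Caz,NTDS}. The solution conserves each mass $\int|u_j|^2\,dx$ and the energy
\[
\cH(\uu)=\sum_{j=1}^n\int|u_{j,x}|^2\,dx-\cP(\uu),\qquad
\cP(\uu)=\frac1p\sum_{j,k=1}^na_{jk}\int|u_j|^p|u_k|^p\,dx.
\]

\begin{definition}
A set $\Sigma\subset Y$ is stable if, given $\epsilon>0$, all solutions of \eqref{CNLS} that start close enough to $\Sigma$ in $Y$ remain within distance $\epsilon$ of $\Sigma$ for all $t\in\R$. The orbit of $\ff\in Y$ is
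\[
\operatorname{Orb}(\ff)=\big\{\big(e^{i\theta_1}f_1(\cdot+y),\dots,e^{i\theta_n}f_n(\cdot+y)\big):\ y,\theta_1,\dots,\theta_n\in\R\big\}.
\]
A solitary wave is orbitally stable if the orbit of its initial value is stable.
\end{definition}

\noindent For $\mm\in(0,\infty)^n$, let $\Delta_\mm$ be the set of $\ff\in Y$ with $\int|f_j|^2\,dx=m_j$ for all $j$, and put
\begin{equation}\label{var}
\lambda(\mm)=\inf_{\Delta_\mm}\cH,\qquad \cO_\mm=\{\ff\in\Delta_\mm:\cH(\ff)=\lambda(\mm)\}.
\end{equation}

\smallskip

\noindent The stability theorems obtained for \eqref{CNLS} by the method of Cazenave and Lions \cite{CL,L} are of two kinds. Ohta \cite{Oh}, Nguyen and Wang \cite{NW1}, and Nguyen, Tian and Wang \cite{NTW} proved the orbital stability of explicit waves whose components are multiples of one function and share one frequency. These form one-parameter families, and the coefficients are restricted.

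Results of the second kind allow independent masses. Bhattarai \cite{Bh} proved, for $n=3$, $2\le p<3$ and all $a_{jk}>0$, that $\cO_\mm$ is nonempty and stable, and that its elements are positive profiles up to constant phases. Two components are treated in \cite{Bh2,NW2}, and in every dimension by Gou and Jeanjean \cite{GJ}. Liu, Nguyen and Wang \cite{LNW} consider any number of components. These theorems do not determine the size of $\cO_\mm$, so they do not prevent a solution from drifting between minimizers of different shapes. They also say nothing about positive profiles that might fail to be minimizers. The role of uniqueness in the stability problem for such systems is pointed out in \cite{Ha}. The local theory \cite{GSS,PK,We} does address individual waves, but it needs spectral information that is hard to verify when the wave is not explicit.

Positive solutions have been classified in special situations. For two cubic equations with equal frequencies, see \cite{WY,CLWY}. In the integrable case, where $p=2$ and all $a_{jk}$ are equal, Chen, Guo, Luo and Wei \cite{CGLW} found all real $H^1$ solutions of \eqref{ODE} and the kernels of their linearizations, extending the two-component classification of \cite{FGL}.

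\medskip

\noindent Our results are as follows. Assume \eqref{hyp} and let $\mm\in(0,\infty)^n$. Theorem~\ref{Main1} shows that $\Delta_\mm$ contains exactly one positive profile $\Phi_\mm$ up to translation, and that
\[
\cO_\mm=\operatorname{Orb}(\Phi_\mm).
\]
Theorem~\ref{Main2} shows that $\Phi_\mm$ is a $C^1$ function of $\mm$ and that
\[
\cH(\ff)-\lambda(\mm)\ge c\operatorname{dist}_Y(\ff,\cO_\mm)^2\qquad\text{for all }\ff\in\Delta_\mm.
\]
Theorem~\ref{Main3} concludes that every solitary wave with a positive profile is orbitally stable. For data near the orbit, it gives the linear estimate
\[
\sup_{t\in\R}\operatorname{dist}_Y\big(\uu(t),\operatorname{Orb}(\Phi_\mm)\big)\le C\operatorname{dist}_Y\big(\uu(0),\operatorname{Orb}(\Phi_\mm)\big).
\]

Among attractive systems, the uniqueness of minimizers cannot be extended further. If the matrix is reducible, one block can be translated on its own, or given a small velocity, and both uniqueness and orbital stability are lost. For $p=3$ the dilates of a minimizer are minimizers, and for $p>3$ one has $\lambda(\mm)=-\infty$. On $\R^N$ the mass-subcritical range is $1<p<1+2/N$, and Theorem~\ref{Main4} gives counterexamples throughout the part of it not covered by \eqref{hyp}. Thus, in that range and for each $n\geq2$, \emph{the minimizer is unique up to symmetries for all positive coefficients and masses if and only if $N=1$ and $2\le p<3$.}

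\medskip

\noindent The uniqueness proof uses the height function $h$ of a symmetric decreasing density. It was introduced by Delgadino, Yan and Yao \cite{DYY}, who proved uniqueness for aggregation-diffusion equations by interpolating $h$ linearly. Delgadino and Vaughan \cite{DV} showed that certain Sobolev seminorms are convex along this interpolation. Closest to our method is the work of Jiang, Zeng and Zhou \cite{JZZ}. They use the interpolation to prove uniqueness and nondegeneracy for scalar fractional Schr\"odinger equations on $\R$, including uniqueness at prescribed mass for nonlinearities of at most cubic growth. As in their work, convexity identifies positive solutions as minimizers and controls the second variation in even directions.

For $p>2$, however, $\cH$ is not convex in $h$. The dilation $\ff\mapsto\theta^{1/2}\ff(\theta\,\cdot)$ multiplies $h$ by $\theta$ and gives an energy of the form $A\theta^2-B\theta^{p-1}$. We interpolate $(h')^2$ instead. In this variable the kinetic energy is convex and every coupling term is concave for $2\le p<3$. Lemma~\ref{key} gives the quantitative form of this fact that we need.

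\medskip

\noindent{\bf Notation.} We write $|f|_q$ for the $L^q$ norm and $\|f\|=|f|_2$. The space $Y$ is regarded as a real Hilbert space, with $\|\ff\|_Y^2=\sum_j(\|f_j\|^2+\|f_j'\|^2)$. Integrals in $x$ without limits are over the whole space. A function is \emph{symmetric decreasing} if it is a nonnegative, nonincreasing function of $|x|$; for vectors this is meant componentwise. The letters $c,C$ stand for positive constants, and $A\asymp B$ means $cB\le A\le CB$.

\section{The Variational Problem}\label{SecVar}

\noindent This section shows that minimizers exist and that minimizing sequences are compact. For positive coefficients these facts are due to \cite{Bh,LNW}. We include a short proof because we allow some $a_{jk}$ to vanish.

If the masses of $\ff$ stay in a bounded set, the Gagliardo--Nirenberg inequality gives $\cP(\ff)\le C\|\ff\|_Y^{p-1}$, and so
\begin{equation}\label{coer}
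\cH(\ff)\ge\tfrac12\|\ff\|_Y^2-C.
\end{equation}
For $\mm\in[0,\infty)^n$ consider the relaxed problem
\[
\mu(\mm)=\inf\{\cH(\ff):\ff\in Y,\ \|f_j\|^2\le m_j\text{ for all }j\}.
\]

\begin{lem}\label{exist}
The infimum $\mu(\mm)$ has a symmetric decreasing minimizer. If all $m_j>0$, then every such minimizer lies in $\Delta_\mm$, and $\lambda(\mm)=\mu(\mm)<0$.
\end{lem}
\begin{pf}
Replacing each $f_j$ by the symmetric decreasing rearrangement of $|f_j|$ preserves the masses and does not increase $\cH$; see \cite{LL}. A symmetric decreasing minimizing sequence is bounded in $Y$ by \eqref{coer}, and is bounded pointwise by $C|x|^{-1/2}$. A subsequence therefore converges weakly in $Y$ and strongly in $L^{2p}$, and its limit is a minimizer.

Let all $m_j>0$ and let $\ff$ be a symmetric decreasing minimizer. Take a Gaussian $\psi$ with $\|\psi\|=1$ and put $\psi_\theta=\theta^{1/2}\psi(\theta\,\cdot)$. The vector $(\sqrt{m_j}\psi_\theta)_j$ has energy $C\theta^2-c\theta^{p-1}$, which is negative for small $\theta$. Thus $\mu(\mm)<0$ and $\ff\ne0$.

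If some component of $\ff$ vanishes, irreducibility gives $j,k$ with $f_j=0$, $f_k\ne0$ and $a_{jk}>0$. For small $\theta$, replacing $f_j$ by $\sqrt{m_j}\psi_\theta$ changes the energy by at most $C\theta^2-c\theta^{p/2}<0$, which is impossible. If $0<\|f_j\|^2<m_j$, the $j$th constraint is inactive, so $-f_j''=F_j(\ff)\ge0$. This is also impossible, since a nonnegative concave function on $\R$ is constant.
\end{pf}

\begin{lem}\label{subadd}
If $\mm',\mm''\in[0,\infty)^n\setminus\{0\}$ and $\mm=\mm'+\mm''\in(0,\infty)^n$, then $\mu(\mm)<\mu(\mm')+\mu(\mm'')$.
\end{lem}
\begin{pf}
Let $\bv,\bw$ be symmetric decreasing minimizers for $\mu(\mm'),\mu(\mm'')$, and put $z_j=(v_j^2+w_j^2)^{1/2}$. Then $(z_j')^2\le(v_j')^2+(w_j')^2$ and $z_j^p\ge v_j^p+w_j^p$. Hence
\[
\mu(\mm)\le\cH(\bz)\le\mu(\mm')+\mu(\mm'')-\frac2p\sum_{j,k}a_{jk}\int v_j^pw_k^p\,dx.
\]
If the lemma fails, the last sum is zero and $\bz$ is a minimizer. By Lemma~\ref{exist}, $\|v_j\|^2=m_j'$ and $\|w_j\|^2=m_j''$ for all $j$. The sets $J'=\{j:v_j\ne0\}$ and $J''=\{k:w_k\ne0\}$ are then nonempty and cover $\{1,\dots,n\}$.

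There are $j\in J'$ and $k\in J''$ with $a_{jk}>0$. If $J'$ is proper this is irreducibility, and otherwise it holds because no column of the matrix vanishes. Since $v_j$ and $w_k$ are positive near $0$, the sum is positive, a contradiction.
\end{pf}

\begin{lem}\label{compact}
Let $\mm\in(0,\infty)^n$. Suppose that $\|f_j^\ell\|^2\to m_j$ for all $j$ and $\cH(\ff^\ell)\to\lambda(\mm)$ as $\ell\to\infty$. Then, for suitable $y_\ell\in\R$, a subsequence of $\ff^\ell(\cdot+y_\ell)$ converges in $Y$ to an element of $\cO_\mm$.
\end{lem}
\begin{pf}
The sequence is bounded in $Y$, and
\[
0<-\lambda(\mm)\le\cP(\ff^\ell)+o(1)\le C|\ff^\ell|_\infty^{2p-2}+o(1).
\]
After translating and passing to a subsequence, we may assume that $\ff^\ell$ converges weakly and locally uniformly to some $\bv\ne0$. Put $\bw^\ell=\ff^\ell-\bv$, $m_j'=\|v_j\|^2$ and $\mm''=\mm-\mm'$. Then $\|w_j^\ell\|^2\to m_j''$. All the functions are uniformly bounded, so
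\[
|\cP(\ff^\ell)-\cP(\bv)-\cP(\bw^\ell)|\le C\int|\bv||\bw^\ell|\,dx\to0.
\]
Thus $\lambda(\mm)=\cH(\bv)+\lim\cH(\bw^\ell)$.

Multiply each $w_j^\ell$ whose mass exceeds $m_j''$ by $\sqrt{m_j''}/\|w_j^\ell\|$. This does not increase the kinetic energy. It changes $\bw^\ell$ by $o(1)$ in $L^2$, and hence changes $\cP$ by $o(1)$. Therefore $\lim\cH(\bw^\ell)\ge\mu(\mm'')$, and $\mu(\mm)\ge\mu(\mm')+\mu(\mm'')$. Lemma~\ref{subadd} forces $\mm''=0$. Now $\bv\in\Delta_\mm$ and $\cP(\bw^\ell)\to0$, so $\lambda(\mm)=\cH(\bv)+\lim\|\bw^\ell\|_Y^2$. The lemma follows.
\end{pf}

\section{Uniqueness of Solitary-Wave Solutions}\label{SecUni}

\noindent For $r>0$, let $\mathcal A(r)$ be the set of positive even functions $f\in C^2(\R)$ such that $\|f\|^2=r$, $f'<0$ on $(0,\infty)$, $f''(0)<0$, and $f'/f$ has a finite negative limit at $+\infty$. Put $\mathcal A(\mm)=\prod_j\mathcal A(m_j)\subset\Delta_\mm$.

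Given a positive profile $\Phi$, we write
\begin{equation}\label{VU}
\begin{aligned}
V_j&=F_j(\Phi)/\phi_j=\sum_ka_{jk}\phi_k^p\phi_j^{p-2},\\
U_{jk}&=\partial_kF_j(\Phi)=(p-1)V_j\delta_{jk}+p\,a_{jk}\phi_j^{p-1}\phi_k^{p-1}.
\end{aligned}
\end{equation}
These functions are nonnegative and tend to $0$ at infinity. The profile is smooth, and differentiating \eqref{ODE} gives
\begin{equation}\label{dODE}
-(\phi_j')''+\omega_j\phi_j'=\sum_kU_{jk}\phi_k'.
\end{equation}
We also use the action $\cE(\ff)=\cH(\ff)+\sum_j\omega_j\|f_j\|^2$, for which $\cE'(\Phi)=0$. Since $p\ge2$ and $H^1\subset L^\infty$, the action is of class $C^2$ on $Y$, and $\cE''$ is bounded on bounded sets.

The first lemma is the standard moving plane argument for cooperative systems (compare \cite{BS}).

\begin{lem}\label{sym}
Let $\Phi\in\Delta_\mm$ be a positive profile. Then all $\omega_j>0$, and a translate of $\Phi$ belongs to $\mathcal A(\mm)$. Moreover $|\Phi|+|\Phi'|+|\Phi''|\le Ce^{-c|x|}$.
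\end{lem}
\begin{pf}
If $\omega_j\le0$, then $\phi_j$ is positive and concave on $\R$, which is impossible in $L^2$. So $\omega_j>0$.

For $x\ge\tau$ put $\Phi^\tau(x)=\Phi(2\tau-x)$, $\bw^\tau=\Phi^\tau-\Phi$ and $z_j=\max\{-w_j^\tau,0\}$. Let $\Omega_\tau=\{x>\tau:\bz(x)\ne0\}$. We have
\begin{equation}\label{refl}
-(w_j^\tau)''+\omega_jw_j^\tau=F_j(\Phi^\tau)-F_j(\Phi),\qquad w_j^\tau(\tau)=0.
\end{equation}
On $(0,\infty)^n$, $F_j$ is nondecreasing in each variable. Hence
\[
F_j(\Phi)-F_j(\Phi^\tau)\le F_j(\Phi)-F_j(\Phi-\bz)\le C|\Phi|^{2p-2}|\bz|.
\]
Testing \eqref{refl} with $-z_j$ and using the Sobolev inequality, we get
\[
|\bz|_\infty^2\le C\sum_j\int_\tau^\infty\big((z_j')^2+\omega_jz_j^2\big)dx\le C|\bz|_\infty^2\int_{\Omega_\tau}|\Phi|^{2p-2}dx,
\]
with $C$ independent of $\tau$. So $\Omega_\tau$ is empty whenever the last integral is small enough. As $|\Phi|^{2p-2}\in L^1$, this is the case for large $\tau$. Let $\tau_0$ be the infimum of those $\tau$ for which $\Omega_{\tau'}=\emptyset$ for all $\tau'\ge\tau$. It is finite, because $\phi_1(2\tau)<\phi_1(0)$ when $\tau$ is very negative.

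For $\tau\ge\tau_0$, both $w_j^\tau$ and the right side of \eqref{refl} are nonnegative. By the strong maximum principle and Hopf's lemma, either $w_j^\tau\equiv0$, or $w_j^\tau>0$ on $(\tau,\infty)$ and $(w_j^\tau)'(\tau)>0$. In the first case \eqref{refl} gives $w_k^\tau\equiv0$ whenever $a_{jk}>0$. By irreducibility, the same alternative holds for all $j$.

Suppose the second alternative holds at $\tau_0$. Dominated convergence gives $\int_{\Omega_\tau}|\Phi|^{2p-2}dx\to0$ as $\tau\to\tau_0$, so $\Omega_\tau$ is empty for all $\tau$ near $\tau_0$. This contradicts the choice of $\tau_0$. Hence $\Phi$ is symmetric about $\tau_0$, and we translate so that $\tau_0=0$.

For $\tau>0$ the first alternative would make $\Phi$ periodic. Therefore $-2\phi_j'(\tau)=(w_j^\tau)'(\tau)>0$. By \eqref{dODE}, Hopf's lemma applies to $-\phi_j'$ on $(0,\infty)$ and gives $\phi_j''(0)<0$.

Finally, $y=-\phi_j'/\phi_j$ is positive on $(0,\infty)$ and solves $y'=y^2-\omega_j+V_j$. If $y$ exceeded $\sqrt{\omega_j}$ at some point, it would blow up at a finite $x$. If $y^2<\omega_j-2\epsilon$ at a point beyond which $V_j<\epsilon$, it would reach $0$. Hence $y\to\sqrt{\omega_j}$. The exponential bounds follow from this limit and \eqref{ODE}.
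\end{pf}

\noindent We next change variables. For $f\in\mathcal A(r)$ and $x>0$, let
\begin{equation}\label{Sdef}
S(x)=2xf(x)^2+2\int_x^\infty f(y)^2\,dy
\end{equation}
be the mass of $f^2$ below the height $f(x)^2$. Since $S'=4xff'<0$, the map $S$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,r)$. Let $X$ be its inverse, and put
\[
\kappa_f(s)=\frac1{4X(s)^2},\qquad 0<s<r.
\]
The function $h=f(X)^2$ is the height function of $f^2$ in the sense of \cite{DYY}, and we shall see that $\kappa_f=(h')^2$.

Let $\mathcal K(r)$ be the convex cone of all $\kappa\in C^1(0,r)$ with $\kappa>0$, $\kappa'>0$ and
\begin{equation}\label{asym}
\begin{aligned}
\kappa&\asymp|\log s|^{-2},&\kappa'&\asymp s^{-1}|\log s|^{-3}&&\text{as }s\to0,\\
\kappa&\asymp(r-s)^{-2/3},\quad&\kappa'&\asymp(r-s)^{-5/3}&&\text{as }s\to r.
\end{aligned}
\end{equation}
For $\kappa\in\mathcal K(r)$ define $X$, $h$ and an even function $f=f[\kappa]$ by
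\begin{equation}\label{recon}
X=\frac1{2\sqrt\kappa},\qquad h(s)=\int_0^s\sqrt{\kappa(\xi)}\,d\xi,\qquad f(\pm X(s))=\sqrt{h(s)},
\end{equation}
and $f(0)=\sqrt{h(r)}$. Note that $h(r)<\infty$ by \eqref{asym}.

\begin{lem}\label{coord}
{\rm(i)} If $f\in\mathcal A(r)$, then $\kappa_f\in\mathcal K(r)$ and $f=f[\kappa_f]$.

\noindent{\rm(ii)} If $\kappa\in\mathcal K(r)$, then $f=f[\kappa]$ belongs to $H^1$, $\|f\|^2=r$, and
\begin{equation}\label{kin}
f'(X)=-\frac{2\kappa^2}{\sqrt h\,\kappa'},\qquad \|f'\|^2=2\int_0^r\frac{\kappa^{5/2}}{h\,\kappa'}\,ds.
\end{equation}
{\rm(iii)} Let $b=(p-2)/2$. If $f_i=f[\kappa_i]$ with $\kappa_i\in\mathcal K(r_i)$ for $i=1,2$, then
\begin{equation}\label{inter}
\int f_1^pf_2^p\,dx=\frac{p^2}4\int_0^{r_1}\!\!\int_0^{r_2}h_1(s)^bh_2(\xi)^b\min\{\kappa_1(s),\kappa_2(\xi)\}^{1/2}\,d\xi\,ds.
\end{equation}
\end{lem}
\begin{pf}
(i) The function $h=f(X)^2$ tends to $0$ as $s\to0$, and $h'=2ff'/S'=1/(2X)=\sqrt{\kappa_f}$. So $f$ is recovered by \eqref{recon}. Also
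\[
\kappa_f'(S(x))=\frac1{8x^4f(x)|f'(x)|}>0.
\]
As $x\to0$ we have $|f'|\asymp x$ and $r-S\asymp x^3$. As $x\to\infty$ we have $|f'|\asymp f$, hence $S\asymp xf^2$ and $|\log S|\asymp x$. These relations give \eqref{asym}.

(ii) The map $X$ is a $C^1$ diffeomorphism of $(0,r)$ onto $(0,\infty)$, with $X'=-\kappa'/(4\kappa^{3/2})$. Thus $f$ is continuous on $\R$ and $C^1$ away from $0$. The chain rule and the substitution $x=X(s)$ give \eqref{kin}. The integrand there is bounded, by \eqref{asym} and because $h\asymp s/|\log s|$ near $0$. The layer cake formula gives $\|f\|^2=\int_0^r2Xh'\,ds=r$.

(iii) We have
\[
f_i(x)^p=\frac p2\int_0^{r_i}\mathbf 1_{\{|x|<X_i(s)\}}\,h_i(s)^b\sqrt{\kappa_i(s)}\,ds.
\]
Multiply the two representations and integrate in $x$. Formula \eqref{inter} follows, since $2\min\{X_1,X_2\}\sqrt{\kappa_1\kappa_2}=\min\{\kappa_1,\kappa_2\}^{1/2}$.
\end{pf}

\noindent The next lemma is the main step, and both uniqueness and nondegeneracy will follow from it. Put
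\[
\gamma=\frac1{2(1-b)}=\frac1{4-p},\qquad \Gamma(R)=1+\gamma(R-1)-R^\gamma\quad(R>0).
\]
The assumption $2\le p<3$ gives $b\ge0$ and $\frac12\le\gamma<1$. In particular $\Gamma(R)>0$ unless $R=1$.

\begin{lem}\label{key}
Let $\Phi\in\mathcal A(\mm)$ be a positive profile. There are positive functions $W_j$ on $(0,m_j)$, independent of $\ff$, such that for all $\ff\in\mathcal A(\mm)$,
\begin{equation}\label{keyineq}
\cH(\ff)-\cH(\Phi)\ge\sum_{j=1}^n\int_0^{m_j}W_j(s)\,\Gamma\Big(\frac{\kappa_{f_j}(s)}{\kappa_{\phi_j}(s)}\Big)\,ds.
\end{equation}
\end{lem}
\begin{pf}
Write $\kappa_j,X_j,h_j$ for the functions attached to $\phi_j$, and set
\[
R_j=\frac{\kappa_{f_j}}{\kappa_j},\qquad T_j=\frac{\kappa_{f_j}'}{\kappa_j'},\qquad
\bar R_j(s)=\frac1{h_j(s)}\int_0^sR_j\sqrt{\kappa_j}\,d\xi.
\]
By \eqref{asym}, these functions lie between two positive constants. So there is $\tau_1>0$ such that
\[
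\kappa_j^\tau=(1-\tau)\kappa_j+\tau\kappa_{f_j}\in\mathcal K(m_j)\qquad\text{for }-\tau_1\le\tau\le1.
\]
Let $X_j^\tau,h_j^\tau,f_j^\tau$ be given by \eqref{recon}. Then $\ff^\tau\in\Delta_\mm$, $\ff^0=\Phi$ and $\ff^1=\ff$.

\smallskip
\noindent\emph{Step 1: the energy is stationary at $\tau=0$.} As $\tau\to0$, the ratios $\kappa_j^\tau/\kappa_j$ and $(\kappa_j^\tau)'/\kappa_j'$ are $1+O(\tau)$, uniformly in $s$. The same then holds for $h_j^\tau/h_j$ and $X_j^\tau/X_j$. Given $x>0$, choose $s$ with $X_j^\tau(s)=x$ and put $y=X_j(s)$. By \eqref{recon} and \eqref{kin},
\[
y=(1+O(\tau))x,\quad f_j^\tau(x)=(1+O(\tau))\phi_j(y),\quad (f_j^\tau)'(x)=(1+O(\tau))\phi_j'(y),
\]
uniformly in $x$. The mean value theorem and the decay in Lemma~\ref{sym} give
\[
|f_j^\tau(x)-\phi_j(x)|+|(f_j^\tau)'(x)-\phi_j'(x)|\le C|\tau|(1+x)e^{-cx/2}.
\]
Thus $\|\ff^\tau-\Phi\|_Y=O(\tau)$. Since the masses are constant and $\cE'(\Phi)=0$,
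\begin{equation}\label{stat}
\cH(\ff^\tau)-\cH(\Phi)=\cE(\ff^\tau)-\cE(\Phi)=O(\tau^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: a differentiable lower bound.} Let
\[
D_{jk}=\{(s,\xi)\in(0,m_j)\times(0,m_k):\kappa_j(s)<\kappa_k(\xi)\},
\]
a set that does not depend on $\tau$. Define
\[
K_j^\tau(s)=\frac{2(\kappa_j^\tau)^{5/2}}{h_j^\tau\,(\kappa_j^\tau)'},\qquad
P_{jk}^\tau(s,\xi)=h_j^\tau(s)^b\,h_k^\tau(\xi)^b\,\kappa_j^\tau(s)^{1/2},
\]
\[
G(\tau)=\sum_j\int_0^{m_j}K_j^\tau\,ds-\frac p2\sum_{j,k}a_{jk}\iint_{D_{jk}}P_{jk}^\tau\,ds\,d\xi.
\]
In \eqref{inter}, bound $\min\{\kappa_j^\tau(s),\kappa_k^\tau(\xi)\}$ by its first entry on $D_{jk}$ and by its second entry elsewhere. The set where $\kappa_j(s)=\kappa_k(\xi)$ has measure zero, and $a_{jk}=a_{kj}\ge0$. We obtain
\[
G(\tau)\le\cH(\ff^\tau),\qquad G(0)=\cH(\Phi).
\]
For $\tau$ near $0$ we have $|\partial_\tau K_j^\tau|\le CK_j^0$ and $|\partial_\tau P_{jk}^\tau|\le CP_{jk}^0$. These bounds are integrable, so $G$ may be differentiated under the integral signs. By \eqref{stat}, $G(\tau)-G(0)\le C\tau^2$ for small $\tau$ of either sign. Hence $G'(0)=0$, and
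\begin{equation}\label{Gdef}
\cH(\ff)-\cH(\Phi)\ge G(1)-G(0)-G'(0).
\end{equation}

\smallskip
\noindent\emph{Step 3: pointwise inequalities.} A dot denotes $\partial_\tau$ at $\tau=0$. Differentiation and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{hineq}
\frac{\dot h_j}{h_j}=\frac{\bar R_j-1}2,\qquad
\frac{h_j^1}{h_j}=\frac1{h_j}\int_0^s\sqrt{R_j}\sqrt{\kappa_j}\,d\xi\le\bar R_j^{1/2}.
\end{equation}
Therefore
\[
1+\frac{\dot K_j}{K_j^0}=\frac52R_j-\frac12\bar R_j-T_j,\qquad
\frac{K_j^1}{K_j^0}\ge Z_j:=\frac{R_j^{5/2}}{\bar R_j^{1/2}T_j}.
\]
By the arithmetic-geometric mean inequality,
\[
R_j=Z_j^{2/5}\bar R_j^{1/5}T_j^{2/5}\le\tfrac25Z_j+\tfrac15\bar R_j+\tfrac25T_j.
\]
It follows that
\begin{equation}\label{Kineq}
K_j^1-K_j^0-\dot K_j\ge0.
\end{equation}

For the coupling terms, evaluate $R_j,\bar R_j$ at $s$ and $\bar R_k$ at $\xi$. By \eqref{hineq} and the same inequality with weights $b/2$, $b/2$, $1-b$,
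\begin{align*}
1+\frac{\dot P_{jk}}{P_{jk}^0}&=\frac b2\bar R_j+\frac b2\bar R_k+(1-b)\big(1+\gamma(R_j-1)\big),\\
\frac{P_{jk}^1}{P_{jk}^0}&\le\bar R_j^{b/2}\bar R_k^{b/2}(R_j^\gamma)^{1-b}\le\frac b2\bar R_j+\frac b2\bar R_k+(1-b)R_j^\gamma.
\end{align*}
Subtracting, we get
\begin{equation}\label{Pineq}
P_{jk}^0+\dot P_{jk}-P_{jk}^1\ge(1-b)P_{jk}^0\,\Gamma(R_j).
\end{equation}
Inserting \eqref{Kineq} and \eqref{Pineq} in \eqref{Gdef} proves \eqref{keyineq} with
\[
W_j(s)=\frac{p(1-b)}2\sum_ka_{jk}\int_{\{\xi:\ \kappa_k(\xi)>\kappa_j(s)\}}P_{jk}^0(s,\xi)\,d\xi.
\]
This is positive, because some $a_{jk}$ is positive and $\kappa_k(\xi)\to\infty$ as $\xi\to m_k$.
\end{pf}

\begin{thm}\label{Main1}
Assume \eqref{hyp} and let $\mm\in(0,\infty)^n$.

\smallskip
1. There is exactly one even positive profile $\Phi_\mm$ in $\Delta_\mm$. Its frequencies $\omega_j(\mm)$ are positive, and every positive profile in $\Delta_\mm$ is a translate of $\Phi_\mm$.

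\smallskip
2. $\cO_\mm=\operatorname{Orb}(\Phi_\mm)$. In particular, every positive profile minimizes the energy among all elements of $Y$ with the same masses.
\end{thm}
\begin{pf}
The set $\cO_\mm$ is nonempty by Lemma~\ref{exist}. Let $\ff\in\cO_\mm$. Then $\Phi=(|f_1|,\dots,|f_n|)$ is also a minimizer, so it solves \eqref{ODE} with real multipliers. Each $\phi_j$ is a nonnegative, nonzero solution of the linear equation $\phi_j''=(\omega_j-V_j)\phi_j$, whose coefficient is continuous. A zero of $\phi_j$ would be a double zero, so there is none. Thus $\Phi$ is a positive profile. Write $f_j=e^{i\theta_j(x)}\phi_j$ with $\theta_j\in H^1_{\rm loc}$. Then
\[
0=\cH(\ff)-\cH(\Phi)=\sum_j\int\phi_j^2(\theta_j')^2\,dx,
\]
so every $\theta_j$ is constant.

It remains to compare two positive profiles $\Phi,\tilde\Phi\in\Delta_\mm$, whose frequencies may differ. By Lemma~\ref{sym} the frequencies are positive, and after translations both profiles lie in $\mathcal A(\mm)$. Label them so that $\cH(\tilde\Phi)\le\cH(\Phi)$. Lemma~\ref{key} with $\ff=\tilde\Phi$ gives $\kappa_{\tilde\phi_j}=\kappa_{\phi_j}$ for all $j$. By Lemma~\ref{coord}(i), $\tilde\Phi=\Phi$.
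\end{pf}

\section{Stability of Solitary Waves}\label{SecSta}

\noindent Fix $\mm$, and write $\Phi=\Phi_\mm$ and $d(\ff)=\operatorname{dist}_Y(\ff,\operatorname{Orb}(\Phi))$. For $\bg=\bv+i\bw$ with $\bv,\bw$ real, the form $\cB(\bg)=\frac12\cE''(\Phi)[\bg,\bg]$ equals $\cB_+(\bv)+\cB_-(\bw)$, where
\begin{align*}
\cB_+(\bv)&=\sum_j\int\big((v_j')^2+\omega_jv_j^2\big)dx-\sum_{j,k}\int U_{jk}v_jv_k\,dx,\\
\cB_-(\bw)&=\sum_j\int\big((w_j')^2+(\omega_j-V_j)w_j^2\big)dx.
\end{align*}
The tangent space $\mathcal T$ of the orbit at $\Phi$ is the real span of $\Phi'$ and the $n$ vectors $(0,\dots,i\phi_j,\dots,0)$.

\begin{lem}\label{nondeg}
Let $\bg\in Y$ satisfy $\operatorname{Re}\int\phi_jg_j\,dx=0$ for all $j$. Then $\cB(\bg)\ge0$, and $\cB(\bg)=0$ only if $\bg\in\mathcal T$.
\end{lem}
\begin{pf}
The coefficients are even, so $\cB_+$ splits over the even and odd parts of $\bv$. The constraints involve only the even part. We treat the even part, the odd part and $\bw$ in turn.

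\smallskip
Let $\bv$ be even with $\int\phi_jv_j\,dx=0$, and assume first that $v_j\in C_c^\infty$. Put
\[
f_j^\epsilon=\big(1+\epsilon^2\|v_j\|^2/m_j\big)^{-1/2}(\phi_j+\epsilon v_j).
\]
Since $v_j'(0)=0$ and $\phi_j''(0)<0$, we have $|v_j'|\le C|\phi_j'|$. It follows that $\ff^\epsilon\in\mathcal A(\mm)$ for small $\epsilon$. Also
\[
\cH(\ff^\epsilon)-\cH(\Phi)=\cE(\ff^\epsilon)-\cE(\Phi)=\epsilon^2\cB_+(\bv)+o(\epsilon^2).
\]
The function \eqref{Sdef} attached to $f_j^\epsilon$ is smooth in $(\epsilon,x)$. Its $\epsilon$-derivative at $\epsilon=0$ is $4I_j(x)$, where
\[
I_j(x)=x\phi_j(x)v_j(x)+\int_x^\infty\phi_jv_j\,dy.
\]
For each fixed $s$, the implicit function theorem gives
\[
\frac{\kappa_{f_j^\epsilon}(s)}{\kappa_{\phi_j}(s)}=1+2\epsilon\alpha_j(s)+o(\epsilon),\qquad
\alpha_j(s)=\frac{I_j(x)}{x^2\phi_j(x)\phi_j'(x)}\bigg|_{x=X_j(s)}.
\]
Divide \eqref{keyineq} by $\epsilon^2$ and apply Fatou's lemma. Since $\Gamma(1)=\Gamma'(1)=0$ and $\Gamma''(1)=\gamma(1-\gamma)$, we obtain
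\begin{equation}\label{even}
\cB_+(\bv)\ge2\gamma(1-\gamma)\sum_j\int_0^{m_j}W_j\alpha_j^2\,ds.
\end{equation}
Any even $\bv$ in $H^1$ that satisfies the constraints is an $H^1$ limit of such test functions: approximate it, and restore the constraints with small multiples of a fixed even bump. The functions $I_j$ then converge pointwise, so Fatou's lemma extends \eqref{even} to $\bv$. If $\cB_+(\bv)=0$, then $I_j\equiv0$. As $I_j'=x(\phi_jv_j)'$, the product $\phi_jv_j$ is constant, and so $\bv=0$.

\smallskip
Let $\bv$ be odd, and write $v_j=\phi_j'\eta_j$ for $x\ne0$. If $v_j\in C_c^\infty(\R\setminus\{0\})$, integration by parts and \eqref{dODE} give
\[
\cB_+(\bv)=\sum_j\int(\phi_j')^2(\eta_j')^2dx+\frac12\sum_{j,k}\int U_{jk}\phi_j'\phi_k'(\eta_j-\eta_k)^2dx.
\]
The integrands are nonnegative. By density and Fatou's lemma, the formula holds with $\ge$ for all odd $\bv$ in $H^1$. If $\cB_+(\bv)=0$, each even function $\eta_j$ is constant, and $\eta_j=\eta_k$ whenever $a_{jk}>0$. By irreducibility, $\bv$ is a multiple of $\Phi'$.

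\smallskip
In the same way, \eqref{ODE} gives $\cB_-(\bw)\ge\sum_j\int\phi_j^2\,((w_j/\phi_j)')^2dx$. So $\cB_-(\bw)\ge0$, with equality only if each $w_j$ is a multiple of $\phi_j$.
\end{pf}

\noindent The passage from nondegeneracy to stability follows the scheme of \cite{We,GSS}.

\begin{thm}\label{Main2}
Assume \eqref{hyp}.

\smallskip
1. For each $\mm\in(0,\infty)^n$ there is $c>0$ such that
\begin{equation}\label{quad}
\cH(\ff)-\lambda(\mm)\ge c\,d(\ff)^2\qquad\text{for all }\ff\in\Delta_\mm.
\end{equation}

2. The map $\mm\mapsto(\Phi_\mm,\omega(\mm))$ is of class $C^1$ from $(0,\infty)^n$ to $Y\times\R^n$.
\end{thm}
\begin{pf}
If statement 1 fails, there are $\ff^\ell\in\Delta_\mm$ with $d_\ell=d(\ff^\ell)>0$ and $\cH(\ff^\ell)-\lambda(\mm)\le d_\ell^2/\ell$. Since $d_\ell\le\|\ff^\ell\|_Y+\|\Phi\|_Y$, \eqref{coer} shows that the sequence is bounded, and hence minimizing. Lemma~\ref{compact} and Theorem~\ref{Main1} give $d_\ell\to0$.

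Once $d_\ell<\|\Phi\|_Y$, the distance to the orbit is attained. After applying symmetries we may write $\ff^\ell=\Phi+d_\ell\bg^\ell$, where $\|\bg^\ell\|_Y=1$ and $\bg^\ell\perp\mathcal T$ in $Y$. The mass constraints and Taylor's formula for $\cE$ give
\[
2\operatorname{Re}\int\phi_jg_j^\ell\,dx=-d_\ell\|g_j^\ell\|^2\to0,\qquad \cB(\bg^\ell)\to0.
\]
Pass to a subsequence with $\bg^\ell\rightharpoonup\bg$. Because $\omega_j>0$ and $U_{jk},V_j$ vanish at infinity, $\cB$ is the square of an equivalent norm minus a weakly sequentially continuous form. Thus $\cB(\bg)\le0$, and Lemma~\ref{nondeg} gives $\bg\in\mathcal T$. As $\bg\perp\mathcal T$, we have $\bg=0$. But then $\cB(\bg^\ell)\to0$ forces $\|\bg^\ell\|_Y\to0$, a contradiction.

\smallskip
For statement 2, let $Y_e$ be the space of real even elements of $Y$. Consider the $C^1$ map
\[
(\ff,\omega)\mapsto\Big(\big(-f_j''+\omega_jf_j-F_j(\ff)\big)_j,\ \big(\|f_j\|^2\big)_j\Big)
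\]
from $Y_e\times\R^n$ to $Y_e^*\times\R^n$. Its derivative at $(\Phi_\mm,\omega(\mm))$ is a compact perturbation of an isomorphism. An element $(\bv,\zeta)$ of the kernel satisfies
\[
-v_j''+\omega_jv_j-\sum_kU_{jk}v_k+\zeta_j\phi_j=0,\qquad\int\phi_jv_j\,dx=0.
\]
Then $\cB_+(\bv)=0$, so $\bv=0$ by Lemma~\ref{nondeg}, and $\zeta=0$. The derivative is therefore invertible.

By the inverse function theorem, it now suffices to prove that $\mm\mapsto(\Phi_\mm,\omega(\mm))$ is continuous. Let $\mm^\ell\to\mm$. Rescaling components and using \eqref{coer} shows that $\lambda(\mm^\ell)\to\lambda(\mm)$. By Lemma~\ref{compact} and Theorem~\ref{Main1}, every subsequence has a further subsequence along which $\Phi_{\mm^\ell}(\cdot+y_\ell)\to\Phi_\mm$ in $Y$, hence uniformly, for suitable $y_\ell$. Comparing the points of maximum gives $y_\ell\to0$. So $\Phi_{\mm^\ell}\to\Phi_\mm$. The frequencies converge because $\omega_jm_j=\int(\phi_jF_j(\Phi)-(\phi_j')^2)\,dx$.
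\end{pf}

\begin{thm}\label{Main3}
Assume \eqref{hyp}. Every solitary wave \eqref{SO} with a positive profile is orbitally stable. More precisely, for each $\mm\in(0,\infty)^n$ there are $\delta_0,C>0$ such that every solution of \eqref{CNLS} with $d(\uu(0))\le\delta_0$ satisfies
\begin{equation}\label{lip}
\sup_{t\in\R}d(\uu(t))\le C\,d(\uu(0)).
\end{equation}
\end{thm}
\begin{pf}
Let $\delta=d(\uu(0))\le\delta_0:=\frac12\min_j\sqrt{m_j}$. By the conservation laws and \eqref{coer}, we have $\|\uu(t)\|_Y\le C$ and $\big|\|u_j(t)\|-\sqrt{m_j}\big|\le\delta$ for all $t$. Fix $t$ and put $f_j=\sqrt{m_j}\,u_j(t)/\|u_j(t)\|$. Then $\ff\in\Delta_\mm$ and $\|\ff-\uu(t)\|_Y\le C\delta$.

The action is constant on the orbit, and $\|\cE'(\bg)\|\le Cd(\bg)$ on bounded sets. Since $\cE$ is conserved,
\[
\cE(\uu(t))-\cE(\Phi)=\cE(\uu(0))-\cE(\Phi)\le C\delta^2.
\]
Moreover $\cE(\ff)-\cE(\uu(t))\le C\delta(d(\ff)+\delta)$. Adding these and using \eqref{quad}, we get
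\[
c\,d(\ff)^2\le\cE(\ff)-\cE(\Phi)\le C\delta^2+C\delta\,d(\ff).
\]
Hence $d(\ff)\le C\delta$, which proves \eqref{lip}.

By Theorem~\ref{Main1}, every positive profile is a translate of some $\Phi_\mm$, so all the waves with $\sigma=0$ are orbitally stable. The case $\sigma\ne0$ follows from the Galilean invariance $\uu\mapsto e^{i\sigma x-i\sigma^2t}\uu(x-2\sigma t,t)$, because multiplication by $e^{i\sigma x}$ is an isomorphism of $Y$.
\end{pf}

\section{Non-uniqueness of Minimizers for $p<2$}\label{SecNon}

\noindent In this section problem \eqref{var} is posed on $\R^N$, with $|\nabla f_j|^2$ in place of $|f_j'|^2$, and
\begin{equation}\label{range}
N\ge1,\qquad 1<p<\min\{2,\,1+2/N\}.
\end{equation}
For $N\ge2$ this is the whole mass-subcritical range. We couple a light component to a heavy and very wide one. The light component can either concentrate under its own attraction or spread over the heavy one. We show that, as the coupling increases, it passes from one state to the other by a jump.

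Let $e(v)=\|\nabla v\|^2-\frac1p|v|_{2p}^{2p}$, and let $\mathcal R$ be the set of symmetric decreasing $v\in H^1(\R^N)$ with $\|v\|=1$. Such functions satisfy $v(x)\le C|x|^{-N/2}$, so $H^1$-bounded subsets of $\mathcal R$ are precompact in $L^{2p}$. We use the following classical facts \cite{Caz,Kw,L}. The infimum of $e$ at any positive mass is negative. The infimum $-e_0$ of $e$ on $\mathcal R$ is attained at exactly one function $Q$, which is bounded. Every minimizing sequence in $\mathcal R$ converges to $Q$ in $H^1$. Finally, the Gagliardo--Nirenberg and Young inequalities give, for each $L>0$,
\begin{equation}\label{GN}
\|\nabla v\|^2-L|v|_{2p}^{2p}\ge-C(L)\|v\|^{2\nu},\qquad \nu=\frac{2p-N(p-1)}{2-N(p-1)}>1.
\end{equation}

\begin{thm}\label{Main4}
Assume \eqref{range} and let $n\ge2$. There are coefficients $a_{jk}=a_{kj}>0$ and masses $m_j>0$ for which $\cO_\mm$ contains two distinct symmetric decreasing elements. In particular, $\cO_\mm$ is not a single orbit.
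\end{thm}
\begin{pf}
We begin with $n=2$. Let $C_0=C(4^p/p)$ in \eqref{GN}. Fix $a_0=e_0/2$, $a_1=a_0+2C_0$, and $\theta_*\in(0,1)$ such that
\begin{equation}\label{thetastar}
C_0\theta_*^{\nu-1}<a_0p/2.
\end{equation}
Let $q=2/(2-p)$, so that $1/q+p/2=1$. For $\epsilon>0$ put $G_\epsilon(x)=c_\epsilon Q(\epsilon x)^p$, where $c_\epsilon>0$ is chosen to make $|G_\epsilon|_q=1$. For $\Lambda\ge1$ and $a\in[a_0,a_1]$ define
\[
E_a(v,w)=e(v)+\Lambda\big(e(w)+e_0\big)-ac_\epsilon\int|v(x)|^p|w(\epsilon x)|^p\,dx.
\]
Substitute $f_1=v$ and $f_2=\Lambda^{1/2}\epsilon^{N/2-1}w(\epsilon\,\cdot)$. Then $E_a-\Lambda e_0$ becomes $\cH(f_1,f_2)$ for certain positive coefficients, and the constraints $\|v\|=\|w\|=1$ become $\mm=(1,\Lambda\epsilon^{-2})$. By rearrangement, the infimum under these constraints equals the infimum over $\mathcal R^2$. So it suffices to find $\epsilon,\Lambda,a$ for which $E_a$ has two minimizers in $\mathcal R^2$.

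\smallskip
\noindent\emph{Step 1: compactness.} By the Cauchy--Schwarz inequality and \eqref{GN}, on $\mathcal R^2$ we have
\begin{equation}\label{Ecoer}
E_a(v,w)\ge(\Lambda-1)\big(e(w)+e_0\big)+\tfrac12\big(\|\nabla v\|^2+\|\nabla w\|^2\big)-C_\epsilon,
\end{equation}
with $C_\epsilon$ independent of $a$ and $\Lambda$. Any minimizing sequence in $\mathcal R^2$ therefore has a subsequence that converges weakly in $H^1$ and strongly in $L^{2p}$. Its limit $(v,w)$ satisfies $E_a(v,w)\le\inf E_a$.

No mass is lost in the limit. Otherwise, approximate $(v,w)$ by a compactly supported pair with the same masses, and add the missing mass in distant compactly supported bumps on which $e$ is negative. This would give an admissible pair with energy below the infimum. So $(v,w)$ is a minimizer, and the convergence is strong in $L^2$.

If $a^\ell\to a$, minimizers of $E_{a^\ell}$ are bounded by \eqref{Ecoer}, and hence form a minimizing sequence for $E_a$. Thus, for fixed $\epsilon$ and $\Lambda$, the set
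\[
\mathcal M=\{(a,v,w)\in[a_0,a_1]\times\mathcal R^2:\ (v,w)\text{ minimizes }E_a\}
\]
is compact in $\R\times L^2\times L^2$, and it projects onto $[a_0,a_1]$.

\smallskip
\noindent\emph{Step 2: the choice of $\Lambda$.} We have
\begin{equation}\label{up1}
\min E_a\le E_a(Q,Q)\le-e_0.
\end{equation}
Fix $\epsilon$ and let $\Lambda\to\infty$. By \eqref{Ecoer} and \eqref{up1}, $v$ stays bounded in $H^1$ and $e(w)\to-e_0$, uniformly on $\mathcal M$. So $w\to Q$ in $L^{2p}$, uniformly on $\mathcal M$. We may therefore fix $\Lambda=\Lambda(\epsilon)$ so large that
\begin{equation}\label{frozen}
\min E_a\ge e(v)-a\int G_\epsilon v^p\,dx-\epsilon\qquad\text{for all }(a,v,w)\in\mathcal M.
\end{equation}

\smallskip
\noindent\emph{Step 3: the mass near the origin.} Let $B=\{|x|<\epsilon^{-1/2}\}$ and $\theta=\int_Bv^2\,dx$. Below, $o(1)$ refers to $\epsilon\to0$ and is uniform on $\mathcal M$. Since $G_\epsilon^q=\epsilon^NG_1^q(\epsilon\,\cdot)$, we have $\int_BG_\epsilon^q\,dx=o(1)$. H\"older's inequality on $B$ and on its complement gives
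\[
\int G_\epsilon v^p\,dx\le(1-\theta)^{p/2}+o(1)\le1-\frac p2\theta+o(1).
\]
Outside $B$ we have $v\le\eta:=C\epsilon^{N/4}$. The function $\tilde v=\max\{v-\eta,0\}$ therefore satisfies
\[
\|\tilde v\|^2\le\theta,\qquad\|\nabla\tilde v\|\le\|\nabla v\|,\qquad
|v|_{2p}^{2p}\le4^p\big(|\tilde v|_{2p}^{2p}+\eta^{2p-2}\big).
\]
By \eqref{GN}, $e(v)\ge-C_0\theta^\nu-o(1)$. Now \eqref{frozen} yields
\begin{equation}\label{low}
\min E_a\ge-a+\frac{ap}2\theta-C_0\theta^\nu-o(1).
\end{equation}

On the other hand, $G_1^{q/2}$ is a multiple of $Q^{p/(2-p)}$, and it lies in $H^1$ because $p/(2-p)>1$. Its dilate $v_\epsilon=G_\epsilon^{q/2}\in\mathcal R$ satisfies $e(v_\epsilon)\le C\epsilon^2$ and $\int G_\epsilon v_\epsilon^p\,dx=1$. Hence $\min E_a\le E_a(v_\epsilon,Q)\le-a+o(1)$. Comparing this bound and \eqref{up1} with \eqref{low}, we find that on $\mathcal M$,
\begin{equation}\label{two}
\frac{ap}2\theta\le C_0\theta^\nu+o(1),\qquad e_0-a\le C_0\theta^\nu+o(1).
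\end{equation}

\smallskip
\noindent\emph{Step 4: the jump.} Fix $\epsilon$ small enough. The first inequality in \eqref{two} and \eqref{thetastar} show that $\theta\ne\theta_*$ everywhere on $\mathcal M$. For $a=a_1$ the same inequality gives $\theta<\theta_*$, because $a_1p/2>C_0$ and $\theta^\nu\le\theta$. For $a=a_0$ the second inequality gives $\theta>\theta_*$, because $C_0\theta_*^\nu<a_0=e_0-a_0$.

The sets $\mathcal M\cap\{\theta\ge\theta_*\}$ and $\mathcal M\cap\{\theta\le\theta_*\}$ are thus compact, nonempty and disjoint. Their projections are closed and cover the interval $[a_0,a_1]$, so they have a common point $a$. For this $a$ there are two distinct minimizers in $\mathcal R^2$. This proves the theorem for $n=2$.

\smallskip
\noindent\emph{Step 5: more components.} Let $a_{11},a_{12},a_{22},m_1,m_2$ be the data just found, and let $\cH_2$ be their energy. Put $r=n-1$. For $j,k\ge2$ set
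\[
\tilde a_{11}=a_{11},\qquad\tilde a_{1k}=\tilde a_{k1}=r^{p/2-1}a_{12},\qquad\tilde a_{jk}=r^{p-2}a_{22},
\]
and take the masses $(m_1,m_2/r,\dots,m_2/r)$. Let $\cH_n$ be the corresponding energy. The function $g=(\sum_{j\ge2}|f_j|^2)^{1/2}$ has mass $m_2$, and
\[
|\nabla g|^2\le\sum_{j\ge2}|\nabla f_j|^2,\qquad\sum_{j\ge2}|f_j|^p\le r^{1-p/2}g^p.
\]
Hence $\cH_n(\ff)\ge\cH_2(f_1,g)$, with equality when $f_2=\dots=f_n=g/\sqrt r$. Each of the two minimizers of $\cH_2$ therefore gives a minimizer of $\cH_n$.
\end{pf}

\end{document}
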